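\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short existence proof]{A short existence proof for a cross-diffusion
system with partial averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An elementary proof is given of the theorem of J\"ungel and Zamponi on global
positive weak solutions to a cross-diffusion system of P.-L.~Lions on the torus.
The proof rests on a single pointwise monotonicity inequality. It allows one to
approximate the system by an ordinary differential equation and to pass to the
limit in the Fourier coefficients. The hypotheses are weaker than the original
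ones, and the estimates are explicit for all reaction rates. The original theorem
also asserts uniform-in-time bounds for all nonpositive rates. This clause is shown
to be false, and it is proved for exactly those rates for which it is true.
\end{abstract}

\maketitle


\section{Introduction}

This paper is concerned with the global solvability of the equations
\begin{equation}\label{1.eq}
  \pa_t u_i = \Delta\big(a(u_1/u_2)u_i\big) + \mu_i u_i, \quad t>0,
  \quad u_i(0)=u_i^0\quad\mbox{in }\T^d,\ i=1,2,
\end{equation}
on the torus $\T^d=\R^d/\Z^d$, $d\ge1$. The rates $\mu_1$, $\mu_2$ are real numbers,
and the coefficient satisfies
\begin{equation}\label{1.ass}
  a\in C^1(0,\infty), \qquad a(r)>0, \quad r|a'(r)|\le a(r)\quad\mbox{for all }r>0.
\end{equation}
For instance, $a(r)=r^\gamma$ is admissible if $|\gamma|\le1$. The system is due to
P.-L.~Lions. Its unknowns are exponentially weighted averages, in one variable, of a
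solution to a Fokker-Planck equation; see \cite[Section 2]{JuZa17}.

Global weak solutions were constructed by J\"ungel and Zamponi
\cite[Theorem 1]{JuZa17}, who discovered the entropy densities
$$
  h_\alpha(u) = \bigg(\frac{u_1}{u_2}\bigg)^{\alpha}u_1^2
  + \bigg(\frac{u_2}{u_1}\bigg)^{\alpha}u_2^2 + \sum_{i=1}^2(u_i-\log u_i).
$$
Following the method of \cite{Jue15}, they invert $h_\alpha'$, discretize in time,
and add a higher-order elliptic operator. The resulting problem is solved with the
theorems of Lax-Milgram and Leray-Schauder, and the limit is performed with discrete
Gronwall and Aubin-Lions lemmas. We are not aware of another proof. The argument
below needs none of these steps.

We use $h_2$ without its linear terms. For $u\in D:=(0,\infty)^2$, let
\begin{equation}\label{1.H}
  h(u) = \frac{u_1^4}{u_2^2} + \frac{u_2^4}{u_1^2} - \log(u_1u_2), \qquad
  H[u] = \int_{\T^d}h(u)dx.
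\end{equation}
We write $\|\cdot\|$ for the norm in $L^2(\T^d)$ and set
$$
  v_i = a(u_1/u_2)u_i, \qquad m(t) = a\big(e^{(\mu_1-\mu_2)t}\big).
$$
The main result reads as follows.

\begin{theorem}[Global existence]\label{thm.ex}
Assume \eqref{1.ass}, let $\mu_1,\mu_2\in\R$, and let $u^0:\T^d\to D$ be measurable
with $H[u^0]<\infty$. Then \eqref{1.eq} has a weak solution
$u\in C^0([0,\infty);L^2(\T^d)^2)$ such that $u_i(t)>0$ a.e.\ in $\T^d$ for every
$t\ge0$ and, for all $T>0$ and $i=1,2$,
\begin{equation}\label{1.reg}
  u_i,\,v_i\in L^\infty(0,T;L^2(\T^d))\cap L^2(0,T;H^1(\T^d)), \quad
  \pa_tu_i\in L^2(0,T;H^1(\T^d)').
\end{equation}
The equations hold in $L^2(0,T;H^1(\T^d)')$. Moreover,
\begin{align}
  \sum_{i=1}^2e^{-2\mu_it}\bigg(\|u_i(t)\|^2+\frac{\|v_i(t)\|^2}{m(t)^2}\bigg)
  &\le 8H[u^0]\quad\mbox{for all }t\ge0, \label{1.est1} \\
  \sum_{i=1}^2\int_0^\infty e^{-2\mu_it}\bigg(m(t)\|\na u_i(t)\|^2
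  +\frac{\|\na v_i(t)\|^2}{m(t)}\bigg)dt &\le 16H[u^0]. \label{1.est2}
\end{align}
\end{theorem}

In \cite[Theorem 1]{JuZa17}, it is assumed in addition that
$a(r)\ge a_0/(r^p+r^{-p})$ for some $a_0>0$, $p\ge0$ and that $h_\alpha(u^0)$ is
integrable for some $\alpha\ge p+4$. This forces $u^0_i>0$ a.e., and
$h\le2h_\alpha$ holds for all $\alpha\ge2$. Hence Theorem \ref{thm.ex} contains the
existence, positivity, and regularity statements of that theorem. (Positivity is
proved almost everywhere in \cite{JuZa17} as well.)

The theorem in \cite{JuZa17} has one more clause: if $\mu_1,\mu_2\le0$, then
\begin{equation}\label{1.unif}
  u_i,\,v_i\in L^\infty(0,\infty;L^2(\T^d)), \quad
  \na u_i,\,\na v_i\in L^2(0,\infty;L^2(\T^d)), \quad i=1,2.
\end{equation}
{\em This clause is false as stated.} For $a(r)=r$, $\mu_1=0$, and $\mu_2=-1$, the
solution $u=(1,e^{-t})$ has $v_1=e^t$, and no other choice of solution helps. The
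second theorem determines the rates for which \eqref{1.unif} holds for all
admissible coefficients.

\begin{theorem}[Uniform-in-time bounds]\label{thm.unif}
Let the assumptions of Theorem \ref{thm.ex} hold and let
$\mu:=\max\{\mu_1,\mu_2\}\le0$.
\begin{enumerate}[\rm (i)]
\item The solution from Theorem \ref{thm.ex} satisfies
$u_i\in L^\infty(0,\infty;L^2(\T^d))$. It satisfies all of \eqref{1.unif} if
\begin{equation}\label{1.cond}
  \sup_{t\ge0}\big(e^{\mu t}m(t)+e^{2\mu t}/m(t)\big)<\infty.
\end{equation}
This is the case if $a$ and $1/a$ are bounded. It is the case for every $a$ if
\begin{equation}\label{1.cone}
  2\mu_1\le\mu_2 \quad\mbox{and}\quad 2\mu_2\le\mu_1,
\end{equation}
in particular if $\mu_1=\mu_2\le0$.
\item If \eqref{1.cone} fails, then for one of the coefficients $a(r)=r$ and
$a(r)=1/r$, no positive weak solution to \eqref{1.eq} satisfies \eqref{1.unif},
whatever the initial datum.
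\end{enumerate}
\end{theorem}

Both coefficients in (ii) fulfill the hypotheses of \cite{JuZa17} with $a_0=p=1$.

The proof of Theorem \ref{thm.ex} starts from the observation that the map
$\Phi(u)=a(u_1/u_2)u$ preserves the quotient $u_1/u_2$. It is therefore a bijection
of the convex set $D$, with an explicit inverse. By differentiating along segments in
the variable $\Phi(u)$, we obtain the two-point inequality
\begin{equation}\label{1.mono}
  \big(h'(\xi)-h'(\zeta)\big)\cdot\big(\Phi(\xi)-\Phi(\zeta)\big)
  \ge c\big(|\xi-\zeta|^2+|\Phi(\xi)-\Phi(\zeta)|^2\big), \quad \xi,\zeta\in D,
\end{equation}
with $c>0$. Consequently, the entropy is still dissipated when $\Delta$ is replaced
by the bounded operator $(e^{\eps\Delta}-1)/\eps$. The approximate problem is then an
ordinary differential equation, and its dissipation controls the high Fourier modes.
The reaction terms are removed at the outset by the substitution
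$w_i=e^{-\mu_it}u_i$, which only rescales the argument of $a$.

Several ingredients come from earlier work. The entropy is that of \cite{JuZa17},
where the positivity of $h_\alpha''\Phi'$, the infinitesimal counterpart of
\eqref{1.mono}, is shown by matrix computations. The exponential substitution appears
there in a remark on the case $\mu_1=\mu_2$. Approximating the Laplacian by
convolution operators is classical \cite{AMRT10}. The scheme closest to ours is that
of Galiano and Velasco \cite{GaVe19,GaVe21}, who obtained in this way an existence
proof for the Shigesada-Kawasaki-Teramoto model. Other entropy-preserving
approximations of population models use a time discretization \cite{DLMT15}, a spatial
grid \cite{DDD19}, or mollified rates \cite{DiMo24}. The entropies in these papers are
sums of functions of a single density, which $h$ is not. The separation of low and high
modes is a standard compactness argument. What we add is inequality \eqref{1.mono} with
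its short proof, the resulting construction, and the large-time bounds.

The paper is self-contained up to textbook facts. Section \ref{sec.aux} contains the
pointwise inequalities. Theorems \ref{thm.ex} and \ref{thm.unif} are proved in
Sections \ref{sec.ex} and \ref{sec.unif}, respectively.


\section{An auxiliary lemma}\label{sec.aux}

Since $\log(u_1u_2)\le u_1u_2\le\frac12(u_1^4/u_2^2+u_2^4/u_1^2)$, we have
\begin{equation}\label{2.h}
  h(u)\ge\frac12\bigg(\frac{u_1^4}{u_2^2}+\frac{u_2^4}{u_1^2}\bigg)>0
  \quad\mbox{for }u\in D.
\end{equation}
Furthermore, $h(u)\ge-\log(u_1u_2)$. Setting $h=+\infty$ on $\pa D$ thus gives a
continuous function $h:\overline D\to[0,\infty]$.

\begin{lemma}[Monotonicity]\label{lem.mono}
Let $b$ be a function satisfying \eqref{1.ass}, and set $m=b(1)$ and
$\Phi(u)=b(u_1/u_2)u$. Then, for all $\xi,\zeta\in D$,
\begin{align}
  |\xi|^2+m^{-2}|\Phi(\xi)|^2 &\le 8h(\xi), \label{2.low} \\
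  m|\xi-\zeta|^2+m^{-1}|\Phi(\xi)-\Phi(\zeta)|^2
  &\le 16\big(h'(\xi)-h'(\zeta)\big)\cdot\big(\Phi(\xi)-\Phi(\zeta)\big).
  \label{2.mono}
\end{align}
In particular, taking $b\equiv1$, the function $h$ is convex on $D$.
\end{lemma}

\begin{proof}
Replacing $b$ by $b/m$, we may assume that $m=1$. Exchanging the two components leaves
$h$ unchanged and replaces $b(r)$ by $b(1/r)$, which satisfies the same assumptions.
We refer to this as symmetry. For $u\in D$, we write
$$
  r=\frac{u_1}{u_2}, \quad \rho=\rho(u)=\frac{u_1^2}{u_2}, \quad b=b(r), \quad
  \theta=\frac{rb'(r)}{b(r)}\in[-1,1].
$$

{\em Step 1: proof of \eqref{2.low}.}
Let $r\ge1$. Integrating \eqref{1.ass} gives $1/r\le b\le r$, so that $1+b^2\le2rb$.
As $|u|^2\le2u_1^2=2\rho^2/r^2$, it follows that
\begin{equation}\label{2.aux}
  (1+b^2)|u|^2\le\frac{4b\rho^2}{r}\le4\rho^2\min\{1,b\}\quad\mbox{if }r\ge1.
\end{equation}
Together with \eqref{2.h} and symmetry, this proves \eqref{2.low}.

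{\em Step 2: proof of \eqref{2.mono}.}
For $s\in[0,1]$, define
$$
  v(s)=(1-s)\Phi(\zeta)+s\Phi(\xi)\in D, \qquad u(s)=\frac{v(s)}{b(v_1(s)/v_2(s))}.
$$
Then $u$ is a $C^1$ curve in $D$ from $\zeta$ to $\xi$, with $v_1/v_2=r$ and $v=bu$.
Denoting $d/ds$ by a dot, we claim that
\begin{equation}\label{2.claim}
  |\dot u|^2+|\dot v|^2\le16\,\dot v\cdot\frac{d}{ds}h'(u).
\end{equation}
Since $\dot v=\Phi(\xi)-\Phi(\zeta)$ is constant and
$\int_0^1|\dot u|^2ds\ge|\xi-\zeta|^2$, integration of \eqref{2.claim} gives
\eqref{2.mono}.

We treat the three terms of $h$ separately. Put $y=\dot\rho/\rho$, $z=\dot r/r$, and
$\eta_i=\dot u_i/u_i$. From $u_i=\rho/r^i$ and $\dot b=\theta bz$, we obtain
\begin{equation}\label{2.dot}
  \eta_i=y-iz, \quad \dot v_i=bu_i(\eta_i+\theta z), \quad i=1,2.
\end{equation}
The first term of $h$ is $\rho^2$, with gradient $2\rho\,\rho'(u)$. Because of
$\rho'(u)=(2r,-r^2)=\rho'(v)$, $\rho(v)=b\rho$, and $v_1=rv_2$, we have
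\begin{align*}
  \dot v\cdot\rho'(u) &= \frac{d}{ds}(b\rho)=b\rho(y+\theta z), \\
  \dot v\cdot\frac{d}{ds}\rho'(u) &= 2\dot r(\dot v_1-r\dot v_2)=2\dot r^2v_2
  =2b\rho z^2.
\end{align*}
Hence this term contributes
\begin{equation}\label{2.main}
  \dot v\cdot\frac{d}{ds}\big(2\rho\,\rho'(u)\big)
  =b\rho^2(2y^2+2\theta yz+4z^2)\ge b\rho^2(y^2+3z^2)\ge0.
\end{equation}
By symmetry, the contribution of the second term is nonnegative too. Since
$z=\eta_1-\eta_2$, the logarithmic term contributes
$$
  \sum_{i=1}^2\dot v_i\frac{\dot u_i}{u_i^2}=b\sum_{i=1}^2\eta_i(\eta_i+\theta z)
  =b\big((1+\theta)\eta_1^2+(1-\theta)\eta_2^2\big)\ge0.
$$

By symmetry again, it suffices to verify \eqref{2.claim} at points where $r\ge1$.
According to \eqref{2.dot}, each of $\dot u_i/u_i$ and $\dot v_i/(bu_i)$ has the form
$y+cz$ with $|c|\le3$, and $(y+cz)^2\le4(y^2+3z^2)$ by the Cauchy-Schwarz inequality.
Thus, by \eqref{2.aux},
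$$
  |\dot u|^2+|\dot v|^2\le4(1+b^2)|u|^2(y^2+3z^2)\le16b\rho^2(y^2+3z^2).
$$
In view of \eqref{2.main}, this proves \eqref{2.claim}.
\end{proof}


\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

In the variables $w_i=e^{-\mu_it}u_i$, problem \eqref{1.eq} becomes
\begin{equation}\label{3.w}
  \pa_tw=\Delta\Phi_t(w), \quad w(0)=u^0,
\end{equation}
where $\Phi_t(w)=b_t(w_1/w_2)w$ and $b_t(r)=a(e^{(\mu_1-\mu_2)t}r)$. Each $b_t$
satisfies \eqref{1.ass} and $b_t(1)=m(t)$, so Lemma \ref{lem.mono} applies to
$\Phi_t$. Note that $u^0\in L^2(\T^d)^2$ by \eqref{2.low}.

For $k\in2\pi\Z^d$, let $\widehat f(k)=\int_{\T^d}f(x)e^{-\mathrm{i}k\cdot x}dx$. Let
$K_\eps$ be the heat kernel of the torus at time $\eps>0$. It is smooth, positive, and
even, and $\widehat K_\eps(k)=e^{-\eps|k|^2}$. We replace \eqref{3.w} by
\begin{equation}\label{3.app}
  \pa_tw^\eps=L_\eps\Phi_t(w^\eps), \quad w^\eps(0)=K_\eps*u^0, \qquad
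  \mbox{where }L_\eps f=\frac{K_\eps*f-f}{\eps}.
\end{equation}
The symbol of $-L_\eps$ is $\lambda_\eps(k)=(1-e^{-\eps|k|^2})/\eps$, which tends to
$|k|^2$ as $\eps\to0$.

{\em Step 1: solution of \eqref{3.app}.}
This is an ordinary differential equation in the open subset $C^0(\T^d;D)$ of the
Banach space $C^0(\T^d;\R^2)$. Its right-hand side is locally Lipschitz continuous, so
the Picard-Lindel\"of theorem yields a $C^1$ solution $w=w^\eps$ on a maximal interval
$[0,T^*)$. Suppose that $T^*<\infty$, and set $\beta=b_t(w_1/w_2)$. Every linear
combination $f$ of $w_1$ and $w_2$ solves
$$
  \eps\pa_tf=K_\eps*(\beta f)-\beta f.
$$
As long as $f\ge0$ on $\T^d$, we have $\eps\pa_tf\ge-\beta f$ and therefore
$$
  f(x,t)\ge f(x,0)\exp\bigg(-\frac1\eps\int_0^t\beta(x,s)ds\bigg).
$$
Hence, if $f$ is strictly positive initially, it remains so on $[0,T^*)$. We apply this
to $Rw_1-w_2$ and $Rw_2-w_1$ with $R$ large and find that $1/R<w_1/w_2<R$. Thus
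$\beta\le B$ on $\T^d\times[0,T^*)$ for some constant $B$. The choice $f=w_i$ now gives,
using Gronwall's lemma for the upper bound,
$$
  e^{-Bt/\eps}\min_{\T^d}w_i(0)\le w_i(x,t)\le e^{Bt/\eps}\max_{\T^d}w_i(0).
$$
So $w$ takes values in a compact subset of $D$, and $\pa_tw$ is bounded. Then $w(t)$ has
a limit in $C^0(\T^d;D)$ as $t\to T^*$ and can be continued. This contradiction shows
that $T^*=\infty$.

{\em Step 2: entropy estimate.}
Since $K_\eps$ is even and has integral one,
$$
  -\int_{\T^d}f\cdot L_\eps g\,dx=\frac1{2\eps}\int_{\T^d}\int_{\T^d}K_\eps(x-y)
  \big(f(x)-f(y)\big)\cdot\big(g(x)-g(y)\big)dxdy.
$$
For $f=g$, this expression equals $E_\eps[f]:=\sum_k\lambda_\eps(k)|\widehat f(k)|^2$ by
Parseval's identity. For $f=h'(w^\eps)$ and $g=q^\eps:=\Phi_t(w^\eps)$, it equals
$-dH[w^\eps]/dt$, and we can apply \eqref{2.mono} under the integral. Jensen's
inequality gives $H[K_\eps*u^0]\le H[u^0]$. Therefore, for all $t\ge0$,
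\begin{equation}\label{3.ei}
  H[w^\eps(t)]+\frac1{16}\int_0^t\big(mE_\eps[w^\eps]+m^{-1}E_\eps[q^\eps]\big)ds
  \le H[u^0].
\end{equation}

{\em Step 3: limit $\eps\to0$.}
Let $Q_T=\T^d\times(0,T)$. The functions $m$ and $1/m$ are bounded on $[0,T]$, so
$w^\eps$ and $q^\eps$ are bounded in $L^2(Q_T)$ by \eqref{2.low} and \eqref{3.ei}. Along
a diagonal sequence $\eps\to0$, we have $w^\eps\rightharpoonup w$ and
$q^\eps\rightharpoonup q$ weakly in $L^2(Q_T)$ for every $T>0$. Equation \eqref{3.app}
means that
$$
  \widehat{w^\eps}(k,t)=e^{-\eps|k|^2}\widehat{u^0}(k)
  -\lambda_\eps(k)\int_0^t\widehat{q^\eps}(k,s)ds.
$$
For fixed $k$, the right-hand side converges pointwise and boundedly on $[0,T]$. Hence
each Fourier coefficient of $w^\eps$ converges strongly in $L^2(0,T)$, and
\begin{equation}\label{3.lim}
  \widehat w(k,t)=\widehat{u^0}(k)-|k|^2\int_0^t\widehat q(k,s)ds.
\end{equation}
The high modes are small: since $\lambda_\eps(k)$ increases with $|k|$, estimate
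\eqref{3.ei} implies that
$$
  \limsup_{\eps\to0}\int_0^T\sum_{|k|>N}|\widehat{w^\eps}(k,t)|^2dt
  \le\lim_{\eps\to0}\frac{C_T\,\eps}{1-e^{-\eps N^2}}=\frac{C_T}{N^2}
$$
for every $N>0$, with $C_T$ independent of $N$. Consequently, $w^\eps\to w$ strongly in
$L^2(Q_T)$ for all $T$ and, for a subsequence, almost everywhere.

By Fatou's lemma, $H[w(t)]\le H[u^0]$ for a.e.\ $t>0$. As $h=+\infty$ on $\pa D$, this
shows that $w\in D$ a.e. Thus $q^\eps\to\Phi_t(w)$ a.e., which identifies the weak limit
as $q=\Phi_t(w)$. Next, we keep only the modes $|k|\le N$ in \eqref{3.ei}, use weak lower
semicontinuity, and let $N\to\infty$ and $t\to\infty$:
\begin{equation}\label{3.grad}
  \int_0^\infty\big(m\|\na w\|^2+m^{-1}\|\na q\|^2\big)dt\le16H[u^0].
\end{equation}
In particular, $w,q\in L^2(0,T;H^1(\T^d)^2)$, and \eqref{3.lim} states that
$\pa_tw_i=\Delta q_i$ in $L^2(0,T;H^1(\T^d)')$ and $w(0)=u^0$. By the standard embedding
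of $L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$ into $C^0([0,T];L^2)$, the function $w$ is
continuous in time with values in $L^2(\T^d)^2$. A second use of Fatou's lemma extends
$H[w(t)]\le H[u^0]$ to every $t\ge0$. For every $t\ge0$, we conclude that $w(t)\in D$
a.e.\ and, by \eqref{2.low},
\begin{equation}\label{3.sup}
  \|w(t)\|^2+m(t)^{-2}\|q(t)\|^2\le8H[u^0].
\end{equation}
The functions $u_i=e^{\mu_it}w_i$ solve \eqref{1.eq}, with $v_i=e^{\mu_it}q_i$.
Estimates \eqref{3.sup} and \eqref{3.grad} are \eqref{1.est1} and \eqref{1.est2}, and
\eqref{1.reg} follows. \qed


\section{Proof of Theorem \ref{thm.unif}}\label{sec.unif}

(i) Estimates \eqref{1.est1} and \eqref{1.est2} show that
\begin{align*}
  \|u_i(t)\|^2 &\le 8H[u^0]e^{2\mu t}, &
  \int_0^\infty\|\na u_i\|^2dt &\le 16H[u^0]\sup_{t\ge0}\big(e^{2\mu t}/m(t)\big), \\
  \|v_i(t)\|^2 &\le 8H[u^0]e^{2\mu t}m(t)^2, &
  \int_0^\infty\|\na v_i\|^2dt &\le 16H[u^0]\sup_{t\ge0}\big(e^{2\mu t}m(t)\big).
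\end{align*}
Since $\mu\le0$, the first bound is always uniform in time, and the other three are
uniform under \eqref{1.cond}. Clearly, \eqref{1.cond} holds if $a$ and $1/a$ are bounded.
For general $a$, assumption \eqref{1.ass} gives $|\log(m(t)/a(1))|\le|\mu_1-\mu_2|t$.
Condition \eqref{1.cone} is equivalent to $|\mu_1-\mu_2|\le-\mu$, so it implies
\eqref{1.cond}.

(ii) Let $2\mu_1>\mu_2$ and $a(r)=r$, so that $v_1=u_1^2/u_2$. Testing \eqref{1.eq} with
the constant function, every positive weak solution satisfies
$\int_{\T^d}u_i(t)dx=M_ie^{\mu_it}$ with $M_i=\int_{\T^d}u_i^0dx>0$. By the
Cauchy-Schwarz inequality,
$$
  \|v_1(t)\|\ge\int_{\T^d}\frac{u_1^2}{u_2}dx
  \ge\frac{\big(\int_{\T^d}u_1dx\big)^2}{\int_{\T^d}u_2dx}
  =\frac{M_1^2}{M_2}e^{(2\mu_1-\mu_2)t}\to\infty\quad\mbox{as }t\to\infty.
$$
If $2\mu_2>\mu_1$, we take $a(r)=1/r$ and argue in the same way with
$v_2=u_2^2/u_1$. \qed

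\begin{remark}[The gradient bound]\rm
The bound for $\na u_i$ in \eqref{1.unif} may fail too. Let $a(r)=1/r$, $\mu_1=0$,
$\mu_2=-1$, and $u^0=(2+\cos(2\pi x_1),1/100)$. Every positive weak solution satisfies
$\pa_tu_1=\Delta u_2$ and $\int_{\T^d}u_2dx=e^{-t}/100$. For $k=(2\pi,0,\ldots,0)$, it
follows that $|\widehat u_1(k,t)|\ge1/2-4\pi^2/100>1/10$ for all $t$, and therefore
$\na u_1\notin L^2(0,\infty;L^2(\T^d))$.

In the proof in \cite[Section 4]{JuZa17}, the constant produced by the discrete Gronwall
inequality is said to be independent of $T$ for $\mu_i\le0$. However, the growth rate
used there is $2(\alpha+2)(|\mu_1|+|\mu_2|)$, which vanishes only for $\mu_1=\mu_2=0$.
\qed
\end{remark}

\begin{remark}[Convergence to equilibrium]\rm
The large-time result \cite[Theorem 2]{JuZa17} concerns $\mu_1=\mu_2=0$ and is not
affected. Its proof applies to the solution constructed here. Indeed, let
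$F(t)=\sum_i\|u_i(t)-M_i\|^2$. By \eqref{1.unif} and Poincar\'e's inequality, both $F$
and $F'=-2\sum_i\int_{\T^d}\na u_i\cdot\na v_i\,dx$ are integrable on $(0,\infty)$, so
that $F(t)\to0$ as $t\to\infty$.
\qed
\end{remark}


\end{document}
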